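\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Asymptotically exact isoperimetry for spherically symmetric log-concave probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every spherically symmetric log-concave probability measure on $\R^n$ and every volume, we show that a ball, a half-space or the complement of a ball solves the isoperimetric problem up to a factor $1+C\sqrt{\log n/n}$. This rate is optimal. We also give an explicit formula for the isoperimetric function, whose relative error tends to $0$ with $1/n$, uniformly in the measure and in the volume. No growth or smoothness assumption is made on the density.
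\end{abstract}

\section{Introduction}

In \cite{Huet}, Huet studies the probability measures
\[
\mu(dx)=\mu_{n,\phi}(dx)=\frac{e^{-\phi(|x|)}\,dx}{Z_{n,\phi}}
\]
on $\R^n$, with $\phi$ convex, non-decreasing and $\phi(0)=0$. For a Borel set $A$ with closed $\eta$-neighborhood $A_\eta$, put $\mu^+(\partial A)=\liminf_{\eta\to0^+}(\mu(A_\eta)-\mu(A))/\eta$. The isoperimetric function is $\Is_\mu(a)=\inf\{\mu^+(\partial A):\mu(A)=a\}$. Her main theorem is the following.

\begin{theorem}[Huet \cite{Huet}]\label{thm:huet}
Let $\phi$ be of class $\mathcal C^2$, $a\in(0,\frac12]$ and $t=\log\frac1a$. With a universal $c>0$,
\[
\Is_\mu(a)\ge c\,\frac{\sqrt n}{\phi^{-1}(n)}\,a\times
\begin{cases}
\phi^{-1}(1)\,t/\phi^{-1}(t)&\text{if $\sqrt\phi$ is concave,}\\
\sqrt t&\text{if $\sqrt{\phi(x)}/x$ is increasing.}
\end{cases}
\]
\end{theorem}

This refines the Cheeger inequality
\begin{equation}\label{eq:cheeger}
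\Is_\mu(a)\ge c\,\Big(\frac1n\int|x|^2d\mu\Big)^{-1/2}\,a\wedge(1-a),
\end{equation}
which comes from Bobkov's spectral gap estimate \cite{Bob03}, see \cite[Theorem 2]{Huet}. Since then, Bonnefont, Joulin and Ma \cite{BJM} have found the spectral gap up to a factor $1+O(1/n)$. Gaussian concentration and log-Sobolev inequalities for these measures were obtained by Bobkov \cite{Bob10}, by Cattiaux, Guillin and Wu \cite{CGW} and by Bizeul \cite{Biz}; results of this kind yield isoperimetric inequalities by a theorem of E.~Milman \cite{Mil}. Recent preprints prove the KLS conjecture (see \cite{BKL}) and a dimension-free log-Sobolev inequality for all subgaussian log-concave measures \cite{OAI}.

The isoperimetric bounds obtained in these ways lose a constant factor, and they are of Cheeger or Gaussian type, whereas the true shape of $\Is_\mu$ depends on $\phi$. Exact asymptotics for small volumes were found by Yu \cite{Yu1,Yu2} for product measures. As for the minimizers, they are in general neither balls nor half-spaces \cite{RCBM}. Kolesnikov and Zhdanov \cite{KZ} computed some of them numerically in the plane.

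Our purpose is to determine $\Is_\mu$ up to a factor tending to $1$, together with sets which achieve it. From now on $n\ge2$, and $\phi:[0,\infty)\to[0,\infty]$ is any convex, non-decreasing, lower semicontinuous function which is finite near $0$, vanishes at $0$ and is not identically $0$. This covers all spherically symmetric log-concave densities. Call a set \emph{round} if it is a closed ball with arbitrary center, a closed half-space, or the complement of an open ball. Let
\[
\cR_\mu(a)=\inf\{\mu^+(\partial B): B\text{ round},\ \mu(B)=a\}.
\]

\begin{theorem}\label{thm:round}
There are universal constants $C,c>0$ such that the following holds.
\begin{enumerate}[i)]
\item For every $n\ge2$, every $\phi$ and every $a\in(0,1)$,
\[
\Is_\mu(a)\le\cR_\mu(a)\le\Big(1+C\sqrt{\frac{\log n}{n}}\Big)\,\Is_\mu(a).
\]
\item For every large enough $n$, there exist $\phi$ and $a$ such that
\[
\cR_\mu(a)\ge\Big(1+c\sqrt{\frac{\log n}{n}}\Big)\,\Is_\mu(a).
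\]
\end{enumerate}
\end{theorem}

Half-spaces alone would not do: for the uniform measure on a ball, they lose an unbounded factor as $a\to0$.

To give the value of $\Is_\mu$, let $R$ be the point where $\phi(r)-n\log r$ is minimal, and set
\[
W(r)=\phi(r)-\phi(R)-n\log\frac rR,\qquad G_t(r)=\frac nr\sqrt{e^{2(t-W(r))_+/n}-1},
\]
\begin{equation}\label{eq:lambda}
\lambda(t)=\min\Big\{\sqrt{w^2+G_t(r)^2}\ :\ r\ge R,\ w\in\partial W(r),\ w\ge0\Big\}.
\end{equation}
Here $\partial W$ is the subdifferential; if $\phi$ is smooth, then $w=\phi'(r)-n/r$. Let $\gamma$ denote the standard Gaussian measure on $\R$ as well as its density, $\Phi$ its distribution function, and $J=\gamma\circ\Phi^{-1}$ its isoperimetric function.

\begin{theorem}\label{thm:formula}
For every $n\ge2$, every $\phi$ and every $a\in(0,\frac12]$, with $t=\log\frac1a$,
\[
\Is_\mu(a)=e^{\Delta}\,\frac{\lambda(t)}{\sqrt{2t}}\,J(a),\qquad
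|\Delta|\le C\bigg(\sqrt{\frac{\log n}n}+\sqrt{\frac tn}\wedge\frac{\log n}t\bigg)\le 2C\Big(\frac{\log n}n\Big)^{1/3},
\]
where $C$ is universal. The same holds for $\Is_\mu(1-a)$.
\end{theorem}

For instance, $\lambda(t)=\sqrt{2t}$ for the Gaussian measure, and $\lambda(t)=n\sqrt{e^{2t/n}-1}$ for the unit ball. For $\phi(r)=r$ we get $\lambda(t)=1-1/x$, where $x>1$ solves $x-1-\log x=t/n$. We do not claim that the exponent $\frac13$ is optimal. For the volumes where the error above exceeds $\sqrt{\log n/n}$, Proposition \ref{prop:moderate} gives a less explicit formula with error $O(\sqrt{\log n/n})$.

If constants are disregarded, the result takes a simpler form. We write $\simeq$ for equality up to universal factors, $\phi^{-1}(s)=\sup\{r:\phi(r)\le s\}$, and $\phi'_-$ for the left derivative.

\begin{corollary}\label{cor:order}
With the same notation,
\[
\frac{\Is_\mu(a)}a\simeq
\begin{cases}
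\dfrac{\sqrt{nt}}{\phi^{-1}(n)}&\text{if }t\le n,\\[3mm]
\displaystyle\inf_{r>0,\ \phi(r)<\infty}\Big\{\phi'_-(r)+\frac n{\phi^{-1}(n)}\,e^{(t-\phi(r))/n}\Big\}&\text{if }t\ge n.
\end{cases}
\]
\end{corollary}

This implies Theorem \ref{thm:huet} for $n\ge2$. The lower bound in the range $t\le n$ is essentially contained in \cite{Bob10,Mil}.

As in \cite{Bob03,Huet}, we separate radius and direction, and we use a cut-off in the radius. The reduction to one variable is a form of spherical symmetrization, see \cite{KZ}. The number $\lambda(t)$ is the least slope of $W(r)-n\log\sin\theta$ on its level curve of height $t$. A similar quantity governs log-Sobolev constants at low temperature \cite{CS}. Our competitors are bounded by circles centered on the axis of symmetry and tangent to this level curve. Tangent circles centered on the axis also appear in Chambers' work on log-convex densities \cite{Cha}.

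\medskip

Section \ref{sec:phi} collects estimates on $\phi$ and on the sphere. Section \ref{sec:radial} reduces the lower bounds to a problem for the radial measure, and Section \ref{sec:round} constructs the round sets. Small sets are treated in Section \ref{sec:small} and large ones in Section \ref{sec:large}. The pieces are assembled in Section \ref{sec:mu}. Section \ref{sec:opt} deals with optimality and with isotropic measures.

\section{Properties of $\phi$ and of the sphere}\label{sec:phi}

The statements are invariant under dilations, so we assume that $R=\sqrt n$. The letters $c,C$ and the symbol $O$ refer to universal constants. We write
\[
L=\log n,\qquad\eps=\sqrt{L/n},\qquad t=\log\tfrac1a,\qquad T=t\wedge n .
\]
The radial measure $\nu$, image of $\mu$ under $|\cdot|$, has the log-concave density $p(r)=e^{-W(r)}/(Zr)$, where $Z$ is a normalizing constant. Let $F$ be its distribution function and $\bar F=1-F$. Put $H=p/F$ to the left of $R$ and $H=p/\bar F$ to the right of $R$. Functions of $r$ are considered on the interval where $\phi$ is finite. There $W''\ge n/r^2$ in the sense of measures.

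Define $\theta_t(r)\in(0,\frac\pi2]$ by $\sin\theta_t=e^{-(t-W)_+/n}$, and let $y_t=r\sin\theta_t$. Then $G_t=(n/r)\cot\theta_t\le n/y_t$. On $\{W<t\}$,
\begin{equation}\label{eq:G}
y_t=R\,e^{(\phi(r)-\phi(R)-t)/n},\qquad (G_t^2)'=-\frac{2G_t^2}r-\frac{2W'}n\Big(G_t^2+\frac{n^2}{r^2}\Big).
\end{equation}
In \eqref{eq:lambda} one may restrict to $W(r)\le t$, and the minimum is attained by compactness.

\begin{lemma}\label{lem:phi}
\begin{enumerate}[i)]
\item One has $1/n\le Z\le C/\sqrt n$, $\ rH\ge c\sqrt n$ and $|W'|\le(1+C/\sqrt n)H$. Moreover $\bar F(r)\le C\sqrt n\,e^{-W(r)}$ for $r\ge R$, and $\nu\{|r-R|>C\sqrt s\}\le e^{-s}$ for $L\le s\le n$.
\item The function $\lambda$ is non-decreasing, and $|\log(\lambda(t)/\sqrt{2t})|\le C\sqrt{t/n}$ for $0<t\le n$. In particular $\lambda(t)^2\ge cT$.
\item For $0\le s\le n$ and $r\ge R$, one has $G_{t+s}^2\le(1+Cs/n)G_t^2+Cs$. Hence $\lambda(t+s)^2\le(1+Cs/T)\lambda(t)^2$.
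\item The function $W'^2+G_t^2$ is non-increasing on $(0,R)$, and it is at least $\lambda(t)^2$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We have $\phi'\le n/R$ on $(0,R)$ and $\phi'\ge n/R$ beyond $R$. Therefore $p(xr)\le x^{n-1}e^{n(1-x)}p(r)$ if $x\le1$ and $r\le R$, and also if $x\ge1$ and $r\ge R$. Integrating in $x$ gives $rH\ge c\sqrt n$, and for $r=R$ it gives $Z\le C/\sqrt n$. The bound $Z\ge1/n$ follows from $e^{-W}\ge(r/R)^n$ on $(0,R)$. By log-concavity, $H\ge|W'|-1/r$, whence the bound on $W'$. Finally both tails are at most $Crp/\sqrt n\le C\sqrt n\,e^{-W}$, and
\begin{equation}\label{eq:Wlow}
W(r)\ge n\Big(\frac rR-1-\log\frac rR\Big)\ge c\min\big(|r-R|^2,\sqrt n\,|r-R|\big).
\end{equation}

ii) Taking $r=R$ gives $\lambda(t)^2\le n(e^{2t/n}-1)$. If $r\ge R$ and $w\in\partial W(r)$, the bound $W''\ge n/r^2$ on $[R,r]$ yields $w^2\ge2nW(r)/r^2$. So $w^2+G_t^2\ge2nt/r^2$. If $W(r)\le t\le n$, then $r\le R+C\sqrt t$ by \eqref{eq:Wlow}.

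iii) Use $G_{t+s}^2+n^2/r^2\le e^{2s/n}(G_t^2+n^2/r^2)$.

iv) On $(0,R)$ we have $(W'^2)'\le2nW'/r^2$ as measures. By \eqref{eq:G}, on $\{W<t\}\cap(0,R)$,
\begin{equation}\label{eq:E}
(W'^2+G_t^2)'\le-\tfrac2n\,\phi'\,G_t^2\le0 .
\end{equation}
Where $W\ge t$, the function is $W'^2$, which decreases too. So on $(0,R)$ it is at least $G_t(R)^2\ge\lambda(t)^2$. Beyond $R$, use the definition of $\lambda$.
\end{proof}

Let $\sigma$ be the uniform probability on $\mathbb S^{n-1}$, and $I$ its isoperimetric function. A cap of angle $\theta$ has measure $S(\theta)=\varsigma\int_0^\theta\sin^{n-2}$, with a constant $\varsigma\ge1/\pi$. By L\'evy's theorem, $I(S(\theta))=\varsigma\sin^{n-2}\theta$ for $0<\theta<\pi$.

\begin{lemma}\label{lem:sphere}
\begin{enumerate}[i)]
\item For $0<\theta\le\frac\pi2$ and $u=S(\theta)$,
\[
\frac{\sin^{n-1}\theta}{\pi n}\le u\le\sin^{n-1}\theta,\qquad(n-1)\cot\theta\le\frac{I(u)}u\le\sqrt{n^2\cot^2\theta+2n}.
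\]
\item For $n\ge3$, $I$ is concave and $I\ge\sqrt{n-2}\,J$. If $L\le s\le n$ and $e^{-s}\le u\le\frac12$, then $I(u)\le(1+Cs/n)\sqrt n\,J(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Write $u=\varsigma\sin^{n-1}\theta\int_0^1x^{n-2}(1-x^2\sin^2\theta)^{-1/2}dx$. The integral increases with $\theta$, and it lies between $1/(n-1)$ and $1/((n-1)\cos\theta)$. This gives the first three bounds. By Jensen's inequality it is at least $(n-1)^{-1}(1-\frac{n-1}{n+1}\sin^2\theta)^{-1/2}$, which gives the last one.

ii) We have $JJ''=-1$ and $II''=-(n-2)/\sin^2\theta$. So $\sqrt{n-2}\,J-I$ has no positive interior maximum. Let $u_0=e^{-s}/n^2$ and $k^2=(n-2)u_0^{-2/(n-1)}$. By i), $II''\ge-k^2$ on $[u_0,1-u_0]$, so $I-kJ$ has no positive interior maximum there. Thus $I(u)-kJ(u)\le I(u_0)\le Cnu_0\le CJ(u)/n$.
\end{proof}

\section{Reduction to the radial measure}\label{sec:radial}

For a locally Lipschitz function $u:(0,\infty)\to[0,1]$, set
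\[
\cP(u)=\int\sqrt{u'^2+\frac{I(u)^2}{r^2}}\;d\nu,\qquad\cI(a)=\inf\Big\{\cP(u):\int u\,d\nu=a\Big\}.
\]

\begin{lemma}\label{lem:reduction}
For $n\ge3$, $\Is_\mu\ge\cI$. For $n=2$ the same holds if $I$ is replaced by any continuous non-negative minorant.
\end{lemma}

\begin{proof}
Let $\mu(A)=a$ and $\mu^+(\partial A)<\infty$, so that $\mu(\bar A)=a$. Put $f_\eta=(1-d(\cdot,A)/\eta)_+$. Then $\liminf_{\eta\to0}\int|\nabla f_\eta|\,d\mu\le\mu^+(\partial A)$. Let
\[
u_\eta(r)=\int f_\eta(rv)\,d\sigma(v),\qquad j_\eta(r)=\int_0^1I\big(\sigma\{v:f_\eta(rv)>s\}\big)\,ds .
\]
The co-area inequality on each sphere and Minkowski's inequality give
\[
\int|\nabla f_\eta|\,d\mu\ge\int\sqrt{u_\eta'^2+j_\eta^2/r^2}\,d\nu .
\]
As $\eta\downarrow0$, both $j_\eta(r)$ and $I(u_\eta(r))$ tend to $I(\sigma\{v:rv\in\bar A\})$. Since $1/r\in L^1(\nu)$, we get $\liminf\cP(u_\eta)\le\mu^+(\partial A)$. It remains to multiply $u_\eta$ by $a/\int u_\eta\,d\nu$, which tends to $1$ from below.
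\end{proof}

Both $\cI$ and $\cR_\mu$ are symmetric about $\frac12$, so we assume $a\le\frac12$ from now on. Our lower bounds rest on two inequalities of Hardy type.

\begin{lemma}\label{lem:hardy}
Let $q$ be a positive log-concave probability density on an open interval, with distribution function $Q$. Let $u$ be locally Lipschitz with values in $[0,1]$, and $a=\int uq$.
\begin{enumerate}[i)]
\item At every point, $u\le a+q^{-1}\int|u'|q$.
\item Let $m$ be a point of the closed interval. Put $H_q=q/Q$ to the left of $m$ and $H_q=q/(1-Q)$ to the right. Let $K$ be locally Lipschitz, with $0\le K\le\Lambda^2$, $K(m)=0$ and $|K'|\le bH_q$. Then
\[
\int\sqrt{K\,u'^2/H_q^2+(\Lambda^2-K)u^2}\ q\ \ge\ \Big(\Lambda-\frac b\Lambda\Big)a .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) We have $u(x)-a=\int_{-\infty}^xQu'-\int_x^\infty(1-Q)u'$. The function $Q/q$ is non-decreasing and $(1-Q)/q$ is non-increasing.

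ii) By the Cauchy--Schwarz inequality, $\Lambda$ times the square root is at least $K|u'|/H_q+(\Lambda^2-K)u$. To the right of $m$, an integration by parts gives
\[
\int K|u'|(1-Q)\ge\int\big(Kq-K'(1-Q)\big)u\ge\int(K-b)uq .
\]
The left side of $m$ is handled in the same way.
\end{proof}

\section{Round sets}\label{sec:round}

In Sections \ref{sec:round} to \ref{sec:large}, $n$ is larger than a universal constant $n_0$.

\begin{lemma}\label{lem:monotone}
The function $a\mapsto\cR_\mu(a)/a$ is non-increasing on $(0,1)$.
\end{lemma}

\begin{proof}
Fix $x_0\ne0$ and let $d=|x_0|$, $r=|x|$, $\rho=|x-x_0|$. Let $y$ be the distance from $x$ to the line $\R x_0$. Under $\mu$, the pair $(r,\rho)$ has density proportional to $r\rho\,y^{n-3}e^{-\phi(r)}$. By Heron's formula,
\[
4d^2y^2=(r+\rho+d)(r+\rho-d)(r-\rho+d)(\rho-r+d),
\]
so this density is log-concave. By Pr\'ekopa's theorem on marginals \cite{Pre}, $\rho$ has a log-concave density. So do $|x|$ and the linear forms. For a log-concave density $q$, the ratio $q/Q$ decreases and $q/(1-Q)$ increases. Hence $\mu^+(\partial B)/\mu(B)$ does not increase when a round set $B$ is replaced by one of its neighborhoods, which are round.
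\end{proof}

Up to a rotation, a round set which is not centered at $0$ has the form
\[
B=\{x:\ x_1\ge b_1|x|^2+b_2\}.
\]
It meets the sphere of radius $r$ in a cap, of measure $u(r)$ and angle $\theta(r)$. We have $\cos\theta=b_1r+b_2/r$ whenever this number lies in $(-1,1)$. For these $r$, the points $(r\cos\theta,r\sin\theta)$ describe the \emph{meridian} of $\partial B$, which is a half-circle or a half-line. Along it we write
\[
y=r\sin\theta,\qquad V=W(r)-n\log\sin\theta,\qquad\Big(u',\frac{I(u)}r\Big)=\omega\,(N_1,N_2),
\]
with $\omega>0$ and $|N|=1$; elsewhere $\omega=0$. Then $N$ is the inner normal in the frame $(\partial_r,-r^{-1}\partial_\theta)$, and $\mu^+(\partial B)=\int\omega\,d\nu=\cP(u)$.

Now fix $r_*\ge R$, a subgradient $w\ge0$ of $W$ at $r_*$, and a level $\ell>W(r_*)$. Let $e=(e_1,e_2)$ be the unit vector proportional to $(w,G_\ell(r_*))$, and $y_*=y_\ell(r_*)$. We define $B=B(r_*,w,\ell)$ by choosing $b_1,b_2$ so that
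\[
\theta(r_*)=\theta_\ell(r_*),\qquad r_*\theta'(r_*)=e_1/e_2 .
\]
Thus $N(r_*)=e$, $V(r_*)=\ell$ and $0\in\partial V(r_*)$. The set $B$ depends continuously on $\ell$. The next lemma shows that its boundary measure is carried by the window $\cW=\{r:V(r)\le\ell+10L\}$.

\begin{lemma}\label{lem:window}
\begin{enumerate}[i)]
\item $\cW$ is an interval $[r_-,r_+]$, on which $|r-r_*|\le20\eps y_*$ and $|N-e|\le C\eps$.
\item $\displaystyle\frac{c\,e^{-\ell}}{n\,y_*}\le\mu^+(\partial B)\le\Big(1+\frac1n\Big)\int_\cW\omega\,d\nu$.
\item $\mu(B)\le Cn\,e^{-\ell}$.
\item If $w=0$, then $\theta\le\frac\pi2$ on $\cW$. If $W(r)<\ell$ for some $r>r_+$, the same holds, and moreover $u(r_+)p(r_+)\le\mu^+(\partial B)/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\rho_1,\rho_2)$ be the range of $r$ on the meridian. Put
\[
\xi_{1,2}=\frac{r\pm\rho_1}{r_*\pm\rho_1},\qquad\xi_{3,4}=\frac{\rho_2\pm r}{\rho_2\pm r_*},\qquad\zeta=\frac12\log\frac{\xi_1\xi_2}{\xi_3\xi_4},
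\]
with $\xi_3=\xi_4=1$ for a half-line. On a circle, if $\psi$ is the angle from the point nearest to $0$, then $r^2-\rho_1^2$ and $\rho_2^2-r^2$ are the same multiple of $1-\cos\psi$ and $1+\cos\psi$. It follows that $y^2=y_*^2\,\xi_1\xi_2\xi_3\xi_4$, and that $y\,d\zeta$ is the element of length. Both facts are clear for a half-line.

Hence $V=\phi(r)-\frac n2\sum\log\xi_i+\text{const}$, where the $\xi_i$ are affine in $r$. So $V$ is convex in $r$, and since $0\in\partial V(r_*)$,
\begin{equation}\label{eq:V}
V-\ell\ge\frac n2\sum_i(\xi_i-1-\log\xi_i)\ge\frac n{32}\min(\zeta^2,|\zeta|).
\end{equation}
We used $e^x-1-x\ge\frac14\min(x^2,|x|)$ and $\max_i|\log\xi_i|\ge|\zeta|/2$.

By \eqref{eq:V}, $|\zeta|\le18\eps$ on $\cW$. We have $|d\log y|\le d\zeta$. Also the meridian has curvature at most $1/y$, so its normal and the polar frame each turn by at most $d\zeta$. This proves i).

Next,
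\[
\omega\,d\nu=\frac\varsigma Z\,\frac{e^{-V}}y\,d\zeta .
\]
For $-1/n\le\zeta\le0$ we have $r\le r_*$, so $\phi(r)\le\phi(r_*)$ and $V\le\ell+1$. Thus
\begin{equation}\label{eq:Plow}
\mu^+(\partial B)\ge c\,\frac\varsigma Z\,\frac{e^{-\ell}}{ny_*}.
\end{equation}
Outside $\cW$ we have $e^{-V}/y\le n^{-5}e^{-\ell}y_*^{-1}e^{|\zeta|-(V-\ell)/2}$. The last factor has a bounded integral by \eqref{eq:V}. This proves ii).

Where $\theta\le\frac\pi2$, Lemma \ref{lem:sphere} gives
\begin{equation}\label{eq:up}
up\le\frac{e^{-V}}{Zy}.
\end{equation}
As $dr\le y\,d\zeta$, these radii contribute at most $Cne^{-\ell}$ to $\mu(B)$. The conditions $\cos\theta(r_*)>0$ and $\theta'(r_*)\ge0$ force $b_2>0$. So $\theta>\frac\pi2$ can only occur if $b_1<0$, and only beyond the radius $\rho_3>r_*$ where $\theta=\frac\pi2$. There $W(\rho_3)=V(\rho_3)\ge\ell$, so $\bar F(\rho_3)\le C\sqrt n\,e^{-\ell}$. This proves iii).

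If $w=0$, then $b_1=b_2/r_*^2>0$, so $\theta<\frac\pi2$. If $W<\ell$ at some point beyond $r_+$, then $\rho_3>r_+$ when $\rho_3$ exists, and $V(r_+)=\ell+10L$ by continuity. Comparing \eqref{eq:up} with \eqref{eq:Plow} completes iv).
\end{proof}

\section{Isoperimetry for small sets}\label{sec:small}

In this section $t\ge C_0L$, where $C_0$ is a large universal constant. We write $\lambda=\lambda(t)$ and $t'=t-4L$.

\begin{proposition}\label{prop:small}
If $t\ge C_0L$, then
\[
\Big(1-C\eps-C\frac LT\Big)\lambda a\le\cI(a)\le\cR_\mu(a)\le\Big(1+C\eps+C\frac LT\Big)\lambda a .
\]
\end{proposition}

We first show that a good competitor occupies a small part of each sphere.

\begin{lemma}\label{lem:barrier}
If $\int u\,d\nu=a$ and $\cP(u)\le2\lambda a$, then
\[
\frac{I(u)}r\ge\Big(1-\frac1n\Big)\hat G\,u,\qquad\text{where }\hat G^2=\Big(G_{t'}^2-\frac{\lambda^2}{n^2}\Big)_+ .
\]
\end{lemma}

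\begin{proof}
Consider a point where $\hat G>0$. There $W<t'$ and $n/y_t\ge G_t\ge\lambda/n$, so $\lambda y_t\le n^2$. Since $ae^W=\sin^n\theta_t$, Lemmas \ref{lem:hardy}\,i) and \ref{lem:sphere}\,i) give
\[
u\le a+2\lambda aZre^W\le(1+2Z\lambda y_t)\sin^{n-1}\theta_t\le n^2\sin^{n-1}\theta_t\le\frac{\sin^{n-1}\theta_{t'}}{\pi n}\le S(\theta_{t'}).
\]
Hence $I(u)\ge(n-1)\cot\theta_{t'}\,u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
\emph{Lower bound.} We may assume $\cP(u)\le2\lambda a$. By Lemma \ref{lem:phi}, there is a number $\Lambda\le\lambda$ with $\Lambda\ge(1-C/\sqrt n-CL/T)\lambda\ge\lambda/2$ such that
\[
H^2+\hat G^2\ge\Lambda^2\ \text{ a.e.},\qquad\hat G(R)\ge\Lambda .
\]
Let $r_1=\min(R/2,n/(4\Lambda))$. For $r\le r_1$ we have $H\ge(n-1)/r-n/R\ge n/(4r)\ge\Lambda$. Define
\[
K=\max(K_1,K_2),\qquad K_1=(\Lambda^2-\hat G^2)_+,\qquad K_2=\Lambda^2\min\big(1,\,2(1-r/r_1)_+\big).
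\]
Then $K(R)=0$, $K\le H^2$ and $\Lambda^2-K\le\hat G^2$. Also $|K_2'|\le8\Lambda^2H/n$. At almost every point where $K'=K_1'\ne0$, we have $r\ge r_1/2$ and $G_{t'}^2\le2\lambda^2$. There \eqref{eq:G} and Lemma \ref{lem:phi} give
\[
|K'|\le CH\Big(\frac{\lambda^2}{\sqrt n}+\frac n{r_1^2}\Big)\le C\lambda^2\Big(\frac1{\sqrt n}+\frac1T\Big)H .
\]
The lower bound follows from Lemma \ref{lem:barrier} and Lemma \ref{lem:hardy}\,ii) with $m=R$.

\emph{Upper bound.} Let $(r_0,w_0)$ be a minimizer in \eqref{eq:lambda} with $W(r_0)\le t$. Choose $t_1\ge t$ so that
\[
y_0:=y_{t_1}(r_0)=\min\Big(y_t(r_0),\frac n{\lambda\sqrt\eps}\Big).
\]
If $t_1>t$, then $G_{t_1}(r_0)^2\le\eps\lambda^2$. Put $\ell=t_1+2L$, $t_2=\ell+10L$ and $G=G_{t_2}$. By Lemma \ref{lem:phi}\,iii),
\[
E_0:=w_0^2+G(r_0)^2\le(1+C\eps+CL/T)\lambda^2 .
\]
We claim that
\begin{equation}\label{eq:claim}
E:=(W')_+^2+G^2\le e^{C\eps}E_0\quad\text{on }[r_0-50\eps y_0,\,r_0).
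\end{equation}
Indeed, by \eqref{eq:G} and $W''\ge n/r^2$, as measures,
\[
E'\ge-\frac{2G^2}r-\frac{2(W')_+G^2}n\ge-\Big(\frac2r+\frac Gn\Big)E .
\]
On the interval considered, $r\ge y_0/2$ and $\phi'\le w_0+n/r_0\le2n/(y_0\sqrt\eps)$. By \eqref{eq:G}, $y_{t_2}\ge y_0/2$ wherever $G>0$, so $G/n\le2/y_0$. Gronwall's lemma gives \eqref{eq:claim}.

Let $r_*=\max(R,r_0-30\eps y_0)$ and $B=B(r_*,w,\ell)$. Here $w=0$ if $r_*=R$, and $w$ is any subgradient otherwise. We have $y_*\le y_0$, so $r\ge\max(r_0-50\eps y_0,R/2)$ on $\cW$. If $r_*>R$, then moreover $r_+<r_0$. In both cases Lemma \ref{lem:window}\,iv) applies and $\theta\le\frac\pi2$ on $\cW$. As $V\le t_2$ there, Lemma \ref{lem:sphere} yields $I(u)/r\le\sqrt{G^2+8}\;u$ on $\cW$. By Lemma \ref{lem:window}\,i) and ii),
\[
\mu^+(\partial B)\le(1+C\eps)\int_\cW\Big(e_1u'+e_2\frac{I(u)}r\Big)d\nu .
\]
If $r_*>R$, we use $\int_\cW u'\,d\nu\le u(r_+)p(r_+)+\int_\cW(W'+1/r)u\,d\nu$, then Lemma \ref{lem:window}\,iv) and \eqref{eq:claim}. If $r_*=R$, then $e_1=0$, and $G^2\le e^{C\eps}E_0$ on $\cW$ because $G$ is non-increasing beyond $r_0$. In both cases
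\[
\mu^+(\partial B)\le(1+C\eps)\Big(\sqrt{E_0+8}+\frac2{\sqrt n}\Big)\mu(B)\le\Big(1+C\eps+C\frac LT\Big)\lambda\,\mu(B).
\]
Finally $0<\mu(B)\le Cne^{-\ell}\le a$, and Lemma \ref{lem:monotone} concludes.
\end{proof}

\section{Tensorization and cut-off for large sets}\label{sec:large}

Proposition \ref{prop:small} has error $O(\eps)$ only if $t\ge\sqrt{nL}$. In this section $t\le\sqrt{nL}$. We split the perimeter into a Gaussian part, which is bounded without loss, and a small remainder, to which Lemma \ref{lem:hardy} is applied. We use two classical facts.
\begin{itemize}
\item Bobkov's inequality \cite{Bob97}: $\int\sqrt{\dot u^2+J(u)^2}\,d\gamma\ge J(\int u\,d\gamma)$ for locally Lipschitz $u:\R\to[0,1]$.
\item The Bakry--Ledoux theorem \cite{BL} on the line: a probability density $q$ on an interval with $-(\log q)''\ge k^2$ satisfies $q\ge kJ(Q)$, where $Q$ is its distribution function.
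\end{itemize}

Let $R_1=R+C\sqrt{t+L}$, so that $\bar F(R_1)\le a/n$. Let $\nu_1$, with density $p_1$, be $\nu$ conditioned on $\{r\le R_1\}$. Let $s\mapsto r(s)$ be the increasing map sending $\gamma$ to $\nu_1$. We regard functions of $r$ as functions of $s$, and a dot denotes $d/ds$. Set
\[
\alpha=\frac1{\dot r}=\frac{p_1(r(s))}{\gamma(s)},\quad\beta=\frac{\sqrt{n-2}}{r(s)},\quad\kappa_0=\frac{\sqrt{n-2}}{R_1},\quad X=\alpha^2-\kappa_0^2,\quad Y=\beta^2-\kappa_0^2 .
\]
Since $-(\log p_1)''\ge(n-1)/R_1^2$, we have $X>0$. Clearly $Y\ge0$.

Let $\int u\,d\nu=a$. Then $a_1=\int u\,d\nu_1=(1+O(1/n))a$. By Lemma \ref{lem:sphere}\,ii),
\[
\cP(u)\ge\Big(1-\frac1n\Big)\int\sqrt{\alpha^2\dot u^2+\beta^2J(u)^2}\,d\gamma .
\]
Minkowski's and Bobkov's inequalities now give
\begin{equation}\label{eq:split}
\cP(u)^2\ge\Big(1-\frac Cn\Big)\big(\kappa_0^2J(a)^2+\tilde\cP^2\big),\qquad\tilde\cP=\int\sqrt{X\dot u^2+YJ(u)^2}\,d\gamma .
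\end{equation}

\begin{proposition}\label{prop:large}
If $t\le\sqrt{nL}$, then
\[
\Big(1-C\sqrt{\frac{t+L}n}\Big)J(a)\le\cI(a)\le\cR_\mu(a)\le(1+C\eps)J(a).
\]
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{eq:split}. For $B=B(R,0,\ell)$ we have $e=(0,1)$. Lemma \ref{lem:window} and Jensen's inequality give
\[
\mu^+(\partial B)\le(1+C\eps)\int_\cW\frac{I(u)}r\,d\nu\le(1+C\eps)\frac{I(\mu(B))}{\sqrt n}.
\]
As $\ell$ runs over $(0,\infty)$, $\mu(B)$ takes every value in $(0,\frac12)$. The value $\frac12$ is taken by the limiting half-space, to which the bound extends by Fatou's lemma. Now use Lemma \ref{lem:sphere}\,ii) with $s=\sqrt{nL}$.
\end{proof}

It remains to treat $C_0L\le t\le\sqrt{nL}$. Put $h=-\Phi^{-1}(a)$ and $\eta=h/\sqrt n$. Then
\[
h^2=2t+O(L),\qquad h\ge\sqrt L,\qquad\eta h\le2\sqrt L,\qquad\kappa_0=1-O(\eta).
\]
By Lemma \ref{lem:phi}, $r(0)=R+O(\sqrt L)$, so $\beta(0)=1+O(\eps)$. The function $Y$ is decreasing, and
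\begin{equation}\label{eq:Y}
0\le Y\le C\eta,\qquad|\dot Y|\le C/\sqrt n\qquad\text{on }[0,\infty).
\end{equation}
Define
\[
\Lambda^2=\min_{0\le s\le h}\big[X(s)s^2+Y(s)(h^2-s^2)\big],\qquad\kappa^2=\kappa_0^2+\frac{\Lambda^2}{h^2}.
\]
Note that $\Lambda^2\le Y(0)h^2\le C\eta h^2$, and that $\kappa_0\le\kappa\le1+C\eps$.

\begin{proposition}\label{prop:moderate}
If $C_0L\le t\le\sqrt{nL}$, then
\[
(1-C\eps)\,\kappa J(a)\le\cI(a)\le\cR_\mu(a)\le(1+C\eps)\,\kappa J(a).
\]
\end{proposition}

The function $\alpha$ may be irregular. The following one-sided information will be enough.

\begin{lemma}\label{lem:X}
The function $s^2X(s)$ is non-decreasing on $[0,\infty)$, and $X\ge Y(0)-C\eps$ on $(-\infty,0]$.
\end{lemma}

\begin{proof}
With $U=-\log p_1$ we have $\dot\alpha=s\alpha-U'(r(s))$. Hence $\ddot\alpha\le\alpha+s\dot\alpha-\kappa_0^2/\alpha$ as measures. Let $b=\sqrt X$. As $b\dot b=\alpha\dot\alpha$ and $|\dot b|\ge|\dot\alpha|$, we get $\ddot b\le b+s\dot b=:k$. So $\dot k\le2\dot b+sk$ for $s>0$. Wherever $k<0$ we also have $\dot b<0$, so $k$ decreases there. Thus, if $k$ were negative at some $s>0$, it would stay below a negative constant afterwards. This is impossible, since $k$ is the derivative of $sb>0$. The first assertion follows.

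For the second, condition $\nu$ on $\{r\le R+C\sqrt L\}$, a set of measure at least $1-1/n$. The Bakry--Ledoux theorem applies to this measure with $k=1-C\eps$. It gives $p_1(r(s))\ge(1-C\eps)J(\Phi(s))$ for $s\le0$. That is, $\alpha\ge1-C\eps\ge\beta(0)-C'\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moderate}]
\emph{Lower bound.} We may assume $\cP(u)\le2J(a)=2\gamma(h)$. Lemma \ref{lem:hardy}\,i) for $\gamma$ gives $u(s)\le Ce^{(s^2-h^2)/2}$. For $z\ge0$ and $u=\Phi(-z)$, one has $J(u)\ge zu$ and $u\ge ce^{-z^2/2}/(1+z)$. Therefore
\[
YJ(u)^2\ge\Gamma^2u^2,\qquad\text{where }\Gamma(s)^2=Y(s_+)\,(h^2-CL-s^2)_+ .
\]
For all $s\in\R$,
\[
Xs^2+\Gamma^2\ge\Lambda^2-C\eps h^2 .
\]
For $0\le s\le h$ this follows from the definition of $\Lambda$, since $\eta L\le\eps h^2$. For $s\ge h$ and for $s\le0$, it follows from Lemma \ref{lem:X} and $\Lambda^2\le Y(0)h^2$.

Suppose that the right-hand side is positive, and call it $\Lambda_1^2$. Let $K=(\Lambda_1^2-\Gamma^2)_+$. For $q=\gamma$ and $m=0$ we have $H_q\ge\max(|s|,c)$. So $K(0)=0$ and $K\le XH_q^2$. By \eqref{eq:Y}, $|\dot K|\le C(h^2/\sqrt n)H_q$. Lemma \ref{lem:hardy}\,ii) then gives
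\[
\tilde\cP^2\ge(\Lambda^2-C\eps h^2)\,a_1^2 .
\]
This is trivially true in the other case as well. Since $J(a)^2\le(h^2+2)a^2$ and $\Lambda^2/h^4\le C\eps$, we get $\tilde\cP^2\ge(\Lambda^2/h^2-C\eps)J(a)^2$. We conclude by \eqref{eq:split}.

\emph{Upper bound.} Let $s_0$ attain the minimum defining $\Lambda$, and let $M$ be a large universal constant. If $s_0\le2M\sqrt L$, then \eqref{eq:Y} gives $\Lambda^2/h^2\ge Y(0)-CM^2\eps$. So $\kappa\ge1-CM^2\eps$, and Proposition \ref{prop:large} is enough.

Assume now $s_0>2M\sqrt L$. Comparing with $s=0$ and using \eqref{eq:Y}, we find
\begin{equation}\label{eq:Q}
X(s_0)s_0^2\le\big(Y(0)-Y(s_0)\big)h^2+Y(s_0)s_0^2\le C\eta hs_0\le C\sqrt L\,s_0 .
\end{equation}
By Lemma \ref{lem:X}, for $s\in[s_0/2,s_0]$,
\begin{equation}\label{eq:alpha}
|\alpha-1|\le C\sqrt L/s_0\le\tfrac12,\qquad W(r(s))=\tfrac12s^2+O(L).
\end{equation}
The second estimate comes from $p_1=\alpha\gamma$. The constants here do not depend on $M$.

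Put $s_*=s_0-\frac12M\sqrt L$ and $r_*=r(s_*)$. If $M$ is large, \eqref{eq:alpha} shows that $r_*\ge r(0)+\frac14M\sqrt L>R$. It also shows that $W(r(s))<t-3L$ for $s_0/2\le s\le s_0-\frac14M\sqrt L$, because $h\ge s_0>2M\sqrt L$. Take $w\in\partial W(r_*)$, $\ell\in[t-3L,t+3L]$ and $B=B(r_*,w,\ell)$. On $\cW$ we have $|r-r_*|\le40\sqrt L$, hence $|s-s_*|\le80\sqrt L$. So for $M$ large, $\cW$ lies in the range of \eqref{eq:alpha}, and the second part of Lemma \ref{lem:window}\,iv) applies. We now fix $M$.

Let us locate $e$. The convex function $U$ equals $s^2/2-\log\alpha$ up to a constant. By \eqref{eq:alpha}, its slopes with respect to $r$ over $[r(s_*-1),r_*]$ and $[r_*,r(s_*+1)]$ are $s_*+O(\sqrt L)$. Hence $w=s_0+O(\sqrt L)$. Moreover $G_\ell(r_*)^2=(1+O(\eta))(h^2-s_*^2+O(L))$. Thus $w^2+G_\ell(r_*)^2=h^2+O(h\sqrt L)$, and
\[
e_1=\frac{s_0+O(\sqrt L)}h .
\]
By Lemma \ref{lem:X}, \eqref{eq:Q} and \eqref{eq:Y}, on $\cW$,
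\[
e_1^2X\le\frac{X(s_0)s_0^2}{h^2}\Big(1+\frac{C\sqrt L}{s_0}\Big)\le\frac{X(s_0)s_0^2}{h^2}+C\eps,\qquad e_2^2Y\le Y(s_0)\Big(1-\frac{s_0^2}{h^2}\Big)+C\eps .
\]
In other words, $e_1^2\alpha^2+e_2^2\beta^2\le\kappa^2+C\eps$ on $\cW$.

On $\cW$ we also have $e^{-Ct}\le u\le\frac12$, so $I(u)/r=(1+O(\eps))\beta J(u)$ by Lemma \ref{lem:sphere}. Using $N=e+O(\eps)$ and the convexity of $x^{-1/2}$, we obtain
\[
e_1\dot u+e_2J(u)\ge\Big(\frac{e_1^2}\alpha+\frac{e_2^2}\beta-C\eps\Big)\omega\ge\frac{1-C\eps}\kappa\,\omega .
\]
Integrate this over $\cW$, and integrate $\dot u$ by parts. The boundary term is absorbed by Lemma \ref{lem:window}\,iv), and we get
\[
\mu^+(\partial B)\le(1+C\eps)\,\kappa\int_\cW\big(e_1su+e_2J(u)\big)d\gamma .
\]
The last integral equals $\int_\Omega(e_1s+e_2z)\,d\gamma^{\otimes2}$, where $\Omega=\{(s,z):r(s)\in\cW,\ z\ge-\Phi^{-1}(u)\}$. Among sets of given measure, such an integral is largest for a half-plane. So it is at most $J(\gamma^{\otimes2}(\Omega))$. As $\gamma^{\otimes2}(\Omega)\le(1+2/n)\mu(B)\le\frac12$,
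\begin{equation}\label{eq:final}
\mu^+(\partial B)\le(1+C\eps)\,\kappa\,J(\mu(B)).
\end{equation}

It remains to adjust the volume. For $\ell=t+3L$ we have $\mu(B)<a$ by Lemma \ref{lem:window}\,iii). For $\ell=t-3L$, Lemma \ref{lem:window}\,ii) gives $\mu^+(\partial B)\ge cn^{3/2}a>2J(a)$, so \eqref{eq:final} forces $\mu(B)>a$. By continuity, some $\ell$ gives $\mu(B)=a$.
\end{proof}

\section{Isoperimetry for $\mu_{n,\phi}$}\label{sec:mu}

We still have to deal with bounded dimensions, where constant factors are harmless.

\begin{proposition}\label{prop:bounded}
For each $n\ge2$ there are $c_n,C_n>0$ such that, for all $\phi$ and all $a\le\frac12$,
\[
c_n\lambda(t)a\le\Is_\mu(a)\le\cR_\mu(a)\le C_n\lambda(t)a .
\]
The same bounds hold for $\Is_\mu(1-a)$ and $\cR_\mu(1-a)$.
\end{proposition}

\begin{proof}
In this proof the constants depend on $n$. Write $\lambda=\lambda(t)$, and recall that $\lambda\ge c$.

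\emph{Upper bound.} Let $(r_0,w_0)$ be a minimizer in \eqref{eq:lambda} with $W(r_0)\le t$, and let $y_0=y_t(r_0)$. Then $1/y_0\le C\lambda$, and $\phi'\le C\lambda$ on $[0,r_0)$. Take a ball $B$ of radius $c_1/\lambda\le r_0/2$, internally tangent to the sphere of radius $r_0$. On $B$ the density of $\mu$ is comparable to $e^{-W(r_0)}r_0^{-n}=ay_0^{-n}$. So for $c_1$ small, $\mu(B)\le a$ and $\mu^+(\partial B)\le C\lambda\mu(B)$. The measure of a ball with fixed center is a log-concave function of its radius \cite{Pre}. Hence the last inequality persists when $B$ is enlarged to measure $a$.

\emph{Lower bound.} If $\lambda\le C_1$, use \eqref{eq:cheeger} and $\int|x|^2d\mu\le C$. Let $\lambda>C_1$, with $C_1$ large. Choose $\rho\ge R$ with $\lambda/2\in\partial W(\rho)$. This is possible, since $W$ has a subgradient at least equal to $\lambda$, at the right end of $\{W\le t\}$. Then $G_t(\rho)\ge\lambda/2$, so $y_t(\rho)\le C/\lambda$. As $\phi$ is non-decreasing, $ae^{W(r)}r^n\le C\lambda^{-n}$ for all $r\le\rho$.

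Let $\int u\,d\nu=a$ and $\cP(u)\le\lambda a$. For $C_2/\lambda\le r\le\rho$, with $C_2\ge1$ large, Lemma \ref{lem:hardy}\,i) gives $u\le C(\lambda r)^{1-n}\le\frac12$. Hence $I(u)/r\ge c\lambda u$ there. For $n=2$, this remains true for the continuous minorant $\min(I(u),\lambda\rho u,\lambda\rho(1-u))$, which we use in Lemma \ref{lem:reduction}. Thus
\[
\int_{C_2/\lambda}^\rho u\,d\nu\le C\cP(u)/\lambda .
\]
We may assume $4C_2/\lambda\le R$. By the mean value theorem, there are $r_1\in[C_2/\lambda,2C_2/\lambda]$ and $r_2\in[\rho-1/\lambda,\rho]$ with $u(r_i)p(r_i)\le C\cP(u)$. On $(0,r_1]$ we have $F\le Crp\le Cp/\lambda$, so
\[
\int_0^{r_1}u\,d\nu\le u(r_1)F(r_1)+\int_0^{r_1}F|u'|\le C\cP(u)/\lambda .
\]
On $[r_2,\infty)$ we have $\bar F\le Cp/\lambda$. Indeed $W'\ge\lambda/2$ beyond $\rho$, and $p(r')\le Cp(r)$ for $r_2\le r\le r'\le\rho$. So the same bound holds for $\int_{r_2}^\infty u\,d\nu$. Summing the three parts gives $a\le C\cP(u)/\lambda$.
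\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:round}\,i) and \ref{thm:formula}]
For $n\le n_0$, use Proposition \ref{prop:bounded} and $J(a)\simeq a\sqrt t$. Let $n>n_0$. We have $\cI\le\Is_\mu\le\cR_\mu$, and the two outer functions are symmetric. The inequality $\cR_\mu(a)\le(1+C\eps)\cI(a)$ follows from Proposition \ref{prop:large} for $t\le C_0L$, from Proposition \ref{prop:moderate} for $C_0L\le t\le\sqrt{nL}$, and from Proposition \ref{prop:small} for $t\ge\sqrt{nL}$.

For $t\le\sqrt{nL}$, Proposition \ref{prop:large} and Lemma \ref{lem:phi}\,ii) give $|\Delta|\le C(\eps+\sqrt{t/n})$. For $t\ge C_0L$, Proposition \ref{prop:small} and $J(a)=a\sqrt{2t}\,(1+O(t^{-1}\log t))$ give $|\Delta|\le C(\eps+L/t)$. The two bounds together prove Theorem \ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
By Theorem \ref{thm:formula}, $\Is_\mu(a)\simeq a\lambda(t)$. We have $\phi(R)\le R\phi'_-(R)\le n$, and $\phi(r)>n$ for $r>2R$. So $R\le\phi^{-1}(n)\le2R$. The case $t\le n$ is then Lemma \ref{lem:phi}\,ii).

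Let $t\ge n$, so that $\lambda(t)\ge cn/R$. For $r>R$, the best subgradient in \eqref{eq:lambda} is $w=\phi_-'(r)-n/r$, and
\[
\sqrt{w^2+G_t(r)^2}+\frac nR\simeq\phi_-'(r)+\frac nR\,e^{(t-\phi(r))/n}.
\]
For $r\le R$, the right-hand side is comparable to $(n/R)e^{t/n}\simeq G_t(R)$.
\end{proof}

To recover Theorem \ref{thm:huet}, distinguish the cases $\phi(r)\ge t/2$ and $\phi(r)<t/2$ in the infimum. This gives $\Is_\mu(a)\ge c\,at/\phi^{-1}(t)$ for $t\ge n$. It then suffices to note that $\phi^{-1}(s)/\sqrt s$ is non-decreasing under Huet's first hypothesis, and non-increasing under the second.

\section{Optimality and the isotropic case}\label{sec:opt}

We prove Theorem \ref{thm:round}\,ii) with a truncated exponential measure. Near the edge of the support, a general set can adapt its shape, while a round set has to stay at distance of order $\sqrt L$. In this section $n$ is large, and
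\[
t=n^{3/4},\qquad h=\sqrt{2t},\qquad R_1=R+\frac h2,\qquad
\phi(r)=\begin{cases}\sqrt n\,r&\text{if }r\le R_1,\\+\infty&\text{otherwise.}\end{cases}
\]
Let $t'=t-4L$, $\lambda=\lambda(t)$ and $E_s=W'^2+G_s^2$ for $s\in\{t,t'\}$. Within distance $O(\sqrt L)$ of $R_1$, we have $W\sim h^2/8$, $W'\sim h/2$ and $G_s\sim\sqrt3\,h/2$. As in \eqref{eq:E}, $E_s'=-2G_s^2/\sqrt n$ on $\{W<s\}$. So $E_s$ decreases on $(0,R_1]$, and $\lambda(s)^2=E_s(R_1)\sim h^2$. Theorem \ref{thm:round}\,ii) follows from the next two lemmas.

\begin{lemma}
For this measure, $\Is_\mu(a)\le(1+C/\sqrt n)\lambda a$.
\end{lemma}

\begin{proof}
Let $f(r)=2\sin^2(\pi(R_1-r))$ on $[R_1-1,R_1]$ and $f=0$ elsewhere. Put $u=af/p$, which is less than $\frac12$. The union of the coaxial caps of measure $u(r)$ is a set with $\mathcal C^1$ boundary, of measure $a$ and boundary measure $\cP(u)$.

Since $u'/u=f'/f+W'+1/r$, an integration by parts gives $\int(u'/u)^2f\le\int W'^2f+C$. The angles of the caps satisfy $\sin^{n-1}\theta\ge u\ge fe^{W-t}/\sqrt n$. So Lemma \ref{lem:sphere}\,i) gives $\int(I(u)/(ru))^2f\le\int G_t^2f+CL$. By the Cauchy--Schwarz inequality,
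\[
\frac{\cP(u)^2}{a^2}\le\int E_tf+CL\le\Big(1+\frac C{\sqrt n}\Big)\lambda^2 .\qedhere
\]
\end{proof}

\begin{lemma}
For this measure, $\cR_\mu(a)\ge(1+\delta\eps)\lambda a$, where $\delta>0$ is universal.
\end{lemma}

\begin{proof}
Suppose that $B$ is round, $\mu(B)=a$ and $\mu^+(\partial B)<(1+\delta\eps)\lambda a$. After a small perturbation, $B$ is not centered at $0$, and we use the notation of Section \ref{sec:round}. Let $f=up/a$, which is a probability density. The constants below do not depend on $\delta$.

Let $e(r)=(W',G_{t'})/\sqrt{E_{t'}}$. On $\{W<t'\}$ we have $W''\le2$ and $E_{t'}\simeq h^2$, and elsewhere $e_1=-1$. Hence $|e_1'|\le C/h$. Also $1/r\le C\sqrt{E_{t'}}/t$ everywhere. Write
\[
\mu^+(\partial B)=\int\Big(e_1u'+e_2\frac{I(u)}r\Big)d\nu+D,\qquad D=\frac12\int|N-e|^2\omega\,d\nu .
\]
Integrating by parts and using Lemma \ref{lem:barrier}, we get
\[
\frac{\mu^+(\partial B)}a\ge e_1(R_1)f(R_1)+\Big(1-\frac Ct\Big)\int\sqrt{E_{t'}}\,f+\frac Da .
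\]
Moreover $e_1(R_1)\to\frac12$, and
\[
\sqrt{E_{t'}(r)}\ge\Big(1-\frac{CL}t\Big)\Big(1+c\,\frac{(R_1-r)\wedge\sqrt L}{\sqrt n}\Big)\lambda .
\]
As $L/t=o(\eps)$, it follows that
\begin{equation}\label{eq:three}
f(R_1)\le C\eps h=C'\sqrt L\,n^{-1/8},\qquad\int\big((R_1-r)\wedge\sqrt L\big)f\le C\delta\sqrt L,\qquad D\le C\eps ha .
\end{equation}

Take $\delta$ so small that $4C\delta\le1$. Then $f$ gives mass at least $\frac34$ to $\Sigma=[R_1-4C\delta\sqrt L,R_1]$. On $\Sigma$ we have $\omega p\ge chaf$ by Lemma \ref{lem:barrier}, so $\int_\Sigma|N-e|^2f\le C\eps$. Hence there is $r_0\in\Sigma$ with
\[
f(r_0)\ge\frac1{4\sqrt L},\qquad|N(r_0)-e(r_0)|\le\frac1{10}.
\]
Lemma \ref{lem:hardy}\,i) gives $f(r_0)\le Ch$. So $\log(1/u(r_0))\sim3h^2/8$, and by Lemma \ref{lem:sphere}, $\cot\theta(r_0)\simeq h/\sqrt n$.

The meridian has curvature at most $1/y(r_0)\le2/\sqrt n$. Along an arc of length $O(\sqrt L)$, both $N$ and $\theta$ therefore vary by $O(\eps)=o(h/\sqrt n)$. Consequently the meridian passes over the whole interval $\Sigma'=[R_1-4\sqrt L,R_1]$, and on this interval
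\[
N_2\ge\tfrac12,\qquad I(u)/u\simeq h\sqrt n,\qquad|y'|\le2,\qquad|y''|\le C/\sqrt n .
\]
Since $I(u)=\varsigma\sin^{n-2}\theta$, we obtain $\log f=\psi+O(1)$ on $\Sigma'$, where $\psi$ equals $-V=n\log y-\sqrt n\,r$ up to an additive constant. In particular $|\psi''|\le C$.

By Jensen's inequality and $\int f=1$, we have $\psi\le C$ at every point of $\Sigma'$ at distance at least $1$ from its ends. Let $d=R_1-r_0\le4C\delta\sqrt L$. Extrapolating from the points $r_0-d-1$ and $r_0$ gives
\[
\psi(R_1)\ge\psi(r_0)+\frac d{d+1}\big(\psi(r_0)-\psi(r_0-d-1)\big)-C(d+1)^2\ge-C\log L-C\delta^2L .
\]
Thus $f(R_1)\ge L^{-C}n^{-C\delta^2}$. For $\delta$ small and $n$ large, this contradicts \eqref{eq:three}.
\end{proof}

We end with isotropic measures, for which $\int|x|^2d\mu=n$. They satisfy the Gaussian isoperimetric inequality with asymptotically exact constant, for all volumes that are not exponentially small.

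\begin{corollary}
Let $\mu_{n,\phi}$ be isotropic, $n\ge2$ and $e^{-n}\le a\le\frac12$. Then
\[
\bigg|\log\frac{\Is_\mu(a)}{J(a)}\bigg|\le C\sqrt{\frac{\log(n/a)}n}.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:phi}\,i) and \eqref{eq:Wlow}, $\int|x|^2d\mu=e^{O(\eps)}R^2$ for every $\phi$. So isotropy means $R=e^{O(\eps)}\sqrt n$. Apply Theorem \ref{thm:formula} and Lemma \ref{lem:phi}\,ii) after rescaling.
\end{proof}

\end{document}
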